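\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\nh}[1]{\|#1\|_{1,h}}
\newcommand{\nm}[1]{\|#1\|_{-1,h}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L_h}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The SIMPLE algorithm]{The SIMPLE algorithm for the steady Navier--Stokes equations: Stability and convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The SIMPLE algorithm with Rhie--Chow interpolation and relaxation factors $\alpha_u,\alpha_p$ is analyzed. For the Oseen equations we prove convergence at every viscosity when $\alpha_p\le 2(1-\alpha_u)$, and we show that this range is sharp. For the Navier--Stokes equations on fine uniform grids, at any Reynolds number and strictly inside this range, we prove that the algorithm converges locally to every linearly stable steady flow and is unstable at every linearly unstable one.
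\end{abstract}
\maketitle

\section{Introduction}

Steady incompressible flows are expensive to compute because their discretization is a nonlinear saddle point system. For fifty years the standard remedy in engineering practice has been the SIMPLE algorithm of Patankar and Spalding \cite{PS}. Each iteration solves linearized momentum equations with the old pressure, and then a Poisson equation for a pressure correction. The coefficients of the latter come from the diagonal of the momentum matrix. Most codes store all unknowns at cell centers and compute face fluxes by the interpolation of Rhie and Chow \cite{RC}. Velocity and pressure must be under-relaxed, by factors $0<\alpha_u<1$ and $0<\alpha_p\le1$ that are chosen from experience. Patankar \cite{Pat} suggests $(\alpha_u,\alpha_p)=(0.5,0.8)$, and a formal argument leads to the rule $\alpha_p=1-\alpha_u$ \cite{RS,FP}. Two basic questions have lacked a rigorous answer. For which factors does SIMPLE converge? Which steady flows can it find?

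This paper addresses both questions with the following results.
\begin{enumerate}
\item For the Oseen equations, SIMPLE converges if $\alpha_p\le2(1-\alpha_u)$. This holds for every viscosity, every solenoidal convecting flux and every mesh of the class in Section~\ref{sec:forms} (Theorem~\ref{thm:oseen}). Both recommendations above lie in this range.
\item If $\alpha_p>2(1-\alpha_u)$, it diverges for the Stokes equations on all sufficiently fine uniform grids (Theorem~\ref{thm:sharp}).
\item Let $\alpha_p<2(1-\alpha_u)$ and consider a steady Navier--Stokes flow at any Reynolds number. On fine uniform grids, the nonlinear algorithm converges locally, with a factor $1-ch^2$ per iteration, if the flow is linearly stable. It is unstable if the flow is linearly unstable (Theorem~\ref{thm:main}). Upwinding and iteration-dependent coefficients are included, and only $H^1$ regularity is needed.
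\item For central convection and small data, convergence holds from every initial guess (Theorem~\ref{thm:global}).
\end{enumerate}

The key idea comes from the analysis by Masri, Liu and Riviere \cite{MLR} of a discontinuous Galerkin pressure correction scheme. Their corrected velocity is not discretely divergence free. With a lift operator, they express its divergence through a nonnegative form, namely a jump penalty minus a squared lift. They then show that this form telescopes together with the accumulated corrections \cite[Lemmas 5.1 and 6.3]{MLR}. We observe that for piecewise constants a weighted version of this form is exactly the Rhie--Chow term. This gives an energy identity for SIMPLE in which the number $2(1-\alpha_u)-\alpha_p$ appears as a coefficient. We pass from the identity to large Reynolds numbers by a resolvent estimate and a compactness argument. This step is in the spirit of \cite{BRR,HR}, where coupled discretizations are studied.

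The existing theory of SIMPLE is mostly linear. Shaw and Sivaloganathan \cite{SS} give a Fourier analysis, Wittum \cite{Wit} studies it as a smoother, and its use as a preconditioner is examined in \cite{LV,Elm}. Its formal relation to projection methods is well known \cite{FP,NA}. For linear problems on staggered grids, the iteration is a variant of the alternating direction method of multipliers with dual step $\alpha_p/(1-\alpha_u)$. The bound $2$ on such a step is familiar in special cases \cite{GM}, so we claim little novelty for that setting. The sign of the Rhie--Chow form on unstructured meshes is studied in \cite{San}, and the convergence of collocated discretizations with other stabilizations in \cite{EHL}. Nonlinear Uzawa and Arrow--Hurwicz iterations are known to converge for small data \cite{Tem,CHS}. Error analyses of splitting schemes, such as \cite{GMS,MLR2,HS}, concern finite time intervals and do not give convergence to a steady state. We know of no earlier convergence proof for the nonlinear SIMPLE iteration, or for the linear one with convection, walls and Rhie--Chow interpolation.

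Section~\ref{sec:model} states the model problem and Section~\ref{sec:forms} defines the discrete forms. The algorithm is given in Section~\ref{sec:scheme}. Section~\ref{sec:stab} contains the energy identity and the linear theory, and Section~\ref{sec:conv} the nonlinear theory. A short conclusion ends the paper.

\section{Model problem and linear stability}\label{sec:model}

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded connected Lipschitz polytope, let $\nu>0$ and $f\in L^2(\Omega)^d$. We study
\begin{equation}\label{eq:ns}
-\nu\Delta u+u\cdot\nabla u+\nabla p=f,\quad \nabla\cdot u=0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
\end{equation}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2(\Omega)$ product and norm. Let $V$ be the space of solenoidal fields in $H^1_0(\Omega)^d$. Smooth solenoidal fields with compact support are dense in $V$ \cite{Tem}.

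Fix a weak solution $u\in V$. For $\lambda\in\mathbb C$, define $T_\lambda:V\to V'$ on the complexified spaces by
\begin{equation}\label{eq:T}
(T_\lambda w)(\psi)=\lambda(w,\psi)+\nu(\nabla w,\nabla\psi)+(u\cdot\nabla w+w\cdot\nabla u,\psi).
\end{equation}
The last term is bounded by $2\|u\|_{L^6}\|w\|_{L^3}\|\nabla\psi\|$. Hence $T_\lambda$ is Fredholm of index zero, and it is invertible for large real $\lambda$. We call $\lambda$ an \emph{eigenvalue} if $T_\lambda$ is not injective. Eigenvalues are isolated. Testing with $\bar w$ shows that those in a half-plane $\re\lambda\ge-\gamma$ form a bounded set, so they are finitely many. The flow $u$ is \emph{linearly stable} if all eigenvalues have negative real part, and \emph{linearly unstable} if one has positive real part.

\section{Notation and finite volume forms}\label{sec:forms}

The mesh is a conforming partition of $\Omega$ into convex polytopes $K$. Each cell has an interior point $x_K$ whose orthogonal projection on every face $\sigma$ of $K$ is the centroid of $\sigma$. Nonuniform rectangular grids and acute triangulations are examples. Let $d_{K\sigma}$ be the distance from $x_K$ to $\sigma$, and let $n_\sigma$ be a unit normal. The divergence theorem gives
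\begin{equation}\label{eq:geom}
\sum_{\sigma\subset\partial K}|\sigma|\,d_{K\sigma}(n_\sigma\cdot\xi)^2=|K|\,|\xi|^2,\qquad\xi\in\mathbb R^d .
\end{equation}
Let $\Gamma_h$ be the set of interior faces. If $\sigma\in\Gamma_h$ separates $K$ and $L$, with $n_\sigma$ pointing to $L$, we set
\[
d_\sigma=d_{K\sigma}+d_{L\sigma},\quad [v]=v_K-v_L,\quad\{v\}=\tfrac12(v_K+v_L),\quad(\partial q)_\sigma=(q_L-q_K)/d_\sigma .
\]
On a boundary face, $d_\sigma=d_{K\sigma}$ and $[v]=v_K$.

Let $X_h$ be the space of piecewise constant vector fields, and $M_h$ that of piecewise constant scalars with zero mean. Normal velocities on faces belong to $Y_h=\mathbb R^{\Gamma_h}$. This space carries the product $\langle U,Z\rangle=\sum_{\Gamma_h}|\sigma|d_\sigma U_\sigma Z_\sigma$, whose norm is also written $\|\cdot\|$. The subspace
\[
Y_h^0=\{U\in Y_h:\ \langle U,\partial q\rangle=0\ \ \forall q\in M_h\}
\]
consists of the fields with zero net flux out of every cell.

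For $v,\psi\in X_h$ and $U\in Y_h$, define operators on $X_h$ by
\begin{gather*}
(-\Delta_hv,\psi)=\sum_{\text{all }\sigma}\frac{|\sigma|}{d_\sigma}[v]\cdot[\psi],\qquad
(N(U)v,\psi)=\sum_{\sigma\in\Gamma_h}|\sigma|U_\sigma\{v\}\cdot[\psi],\\
(J(U)v,\psi)=\sum_{\sigma\in\Gamma_h}|\sigma|\kappa_\sigma(U_\sigma)[v]\cdot[\psi],\qquad A(U)=-\nu\Delta_h+N(U)+J(U).
\end{gather*}
We assume that $\kappa_\sigma\ge0$, $\kappa_\sigma(0)=0$, and that $\kappa_\sigma$ has Lipschitz constant at most $1/2$. This covers the central scheme ($\kappa_\sigma=0$), the upwind scheme ($\kappa_\sigma(t)=|t|/2$), and the hybrid, power law and exponential schemes of \cite{Pat}. Set
\[
\nh v^2=(-\Delta_hv,v),\qquad\nm g=\sup_{\psi\in X_h\setminus\{0\}}|(g,\psi)|/\nh\psi .
\]
If $U\in Y_h^0$, then $(N(U)v,v)=\frac12\sum|\sigma|U_\sigma[|v|^2]=0$. Therefore
\begin{equation}\label{eq:coer}
(A(U)v,v)\ge\nu\nh v^2,
\end{equation}
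and the diagonal $D(U)$ of $A(U)$ is given by
\begin{equation}\label{eq:diag}
|K|D_K(U)=\nu\sum_{\sigma\subset\partial K}\frac{|\sigma|}{d_\sigma}+\sum_{\sigma\subset\partial K,\ \sigma\in\Gamma_h}|\sigma|\kappa_\sigma(U_\sigma).
\end{equation}

We next introduce the lift operator $R:Y_h\to X_h$ and its adjoint:
\[
(RZ)_K=\frac1{|K|}\sum_{\sigma\subset\partial K,\ \sigma\in\Gamma_h}|\sigma|d_{K\sigma}Z_\sigma n_\sigma,\qquad
(R^*v)_\sigma=\frac{d_{K\sigma}v_K+d_{L\sigma}v_L}{d_\sigma}\cdot n_\sigma .
\]
Then $G=R\partial$ is the Green--Gauss gradient. The operator $R^*$ is volume weighted interpolation, which on uniform grids is the usual average. For a positive piecewise constant weight $r$, let $\bar r_\sigma=(d_{K\sigma}r_K+d_{L\sigma}r_L)/d_\sigma$ and
\[
S_rZ=\bar rZ-R^*(rRZ).
\]
The Rhie--Chow term is $S_r\partial p$. For $q,\chi\in M_h$ we put
\[
\ell(q,\chi)=\langle\bar r\partial q,\partial\chi\rangle,\qquad s(q,\chi)=\langle S_r\partial q,\partial\chi\rangle=\ell(q,\chi)-(rGq,G\chi).
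\]

\begin{lemma}\label{lem:lift}
The operator $S_r$ is symmetric and $0\le S_r\le\bar r$. In particular, $\|S_rZ\|^2\le(\max r)\langle S_rZ,Z\rangle$.
\end{lemma}
\begin{proof}
By \eqref{eq:geom} and the Cauchy--Schwarz inequality,
\[
|K|\,|(RZ)_K\cdot\xi|\le\Big(\sum_\sigma|\sigma|d_{K\sigma}Z_\sigma^2\Big)^{1/2}|K|^{1/2}|\xi| .
\]
Take $\xi=(RZ)_K$, multiply the resulting bound for $|K||(RZ)_K|^2$ by $r_K$, and sum over the cells. This gives $0\le(rRZ,RZ)\le\langle\bar rZ,Z\rangle$.
\end{proof}

Thus $\ell$ defines a norm $|\cdot|_\ell$ on $M_h$, and $s$ a seminorm $|\cdot|_s$. With $\|v\|_r^2=(r^{-1}v,v)$ we have
\begin{equation}\label{eq:split}
|q|_\ell^2=\|rGq\|_r^2+|q|_s^2 .
\end{equation}

\section{Numerical scheme}\label{sec:scheme}

Throughout, $0<\alpha_u<1$, $0<\alpha_p\le1$, and
\[
\beta=1-\alpha_u,\qquad r(U)=\alpha_u/D(U).
\]
Let $f_h=\Pi f$, where $\Pi$ takes cell averages. Choose $(u_h^0,U_h^0,p_h^0)\in X_h\times Y_h^0\times M_h$. For $n\ge1$, set $r_{n-1}=r(U_h^{n-1})$ and find $v_h^n\in X_h$ from the relaxed momentum equation
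\begin{equation}\label{eq:S1}
A(U_h^{n-1})v_h^n+\beta r_{n-1}^{-1}(v_h^n-u_h^{n-1})+Gp_h^{n-1}=f_h .
\end{equation}
Then find the pressure correction $\phi_h^n\in M_h$ for which
\begin{equation}\label{eq:S2}
U_h^n=R^*v_h^n-S_{r_{n-1}}\partial p_h^{n-1}-\bar r_{n-1}\partial\phi_h^n\quad\text{belongs to }Y_h^0 .
\end{equation}
Finally, update
\begin{equation}\label{eq:S3}
u_h^n=v_h^n-r_{n-1}G\phi_h^n,\qquad p_h^n=p_h^{n-1}+\alpha_p\phi_h^n .
\end{equation}
This is the collocated SIMPLE algorithm, with the inner linear systems solved exactly. Its fixed points are the solutions $(u_h,U_h,p_h)\in X_h\times Y_h^0\times M_h$ of
\begin{equation}\label{eq:disc}
A(W)u_h+Gp_h=f_h,\qquad U_h=R^*u_h-S_{r(W)}\partial p_h,
\end{equation}
with $W=U_h$. We call them \emph{discrete solutions}. For a given $W\in Y_h^0$, \eqref{eq:disc} is the discrete Oseen problem. The \emph{Oseen iteration} is \eqref{eq:S1}--\eqref{eq:S3} with $U_h^{n-1}$ replaced by $W$ in $A$ and $r$.

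\begin{lemma}\label{lem:exist}
The iterates are uniquely defined. For each $W\in Y_h^0$, problem \eqref{eq:disc} has a unique solution, and
\begin{equation}\label{eq:apriori}
\nu\nh{u_h}^2+|p_h|_s^2\le(f_h,u_h).
\end{equation}
At least one discrete solution exists.
\end{lemma}
\begin{proof}
Steps \eqref{eq:S1} and \eqref{eq:S2} are uniquely solvable by \eqref{eq:coer} and the definiteness of $\ell$. In \eqref{eq:disc}, the condition $U_h\in Y_h^0$ gives $(Gp_h,u_h)=|p_h|_s^2$, and \eqref{eq:apriori} follows. For $f_h=0$ we obtain $u_h=0$, $|p_h|_s=0$ and $Gp_h=0$, so $p_h=0$ by \eqref{eq:split}. The system is square, hence uniquely solvable. The map $W\mapsto U_h$ is continuous on $Y_h^0$. Its range is bounded, by \eqref{eq:apriori}, Lemma~\ref{lem:lift} and $r(W)\le r(0)$. Brouwer's theorem gives a fixed point.
\end{proof}

When we speak of \emph{uniform grids}, $\Omega$ is a finite union of cubes of a Cartesian grid, and these are subdivided into cubes of side $h\le1$. We then set
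\begin{equation}\label{eq:tau}
\tau=\frac{\alpha_uh^2}{2d\nu\beta}.
\end{equation}
By \eqref{eq:diag}, $r(U)\le\beta\tau$ everywhere, and $r(0)=\beta\tau$ in every cell that has no boundary face. We write $I_h$ for interpolation at cell centers.

\section{Stability}\label{sec:stab}

Fix a weight $r$ and write $S=S_r$. We consider sequences $v^n,w^n\in X_h$, $Z^n\in Y_h^0$ and $q^n,\phi^n\in M_h$ that satisfy
\begin{gather}
\beta r^{-1}(v^n-w^{n-1})+Gq^{n-1}=F^n,\label{eq:L1}\\
Z^n=R^*v^n-S\partial q^{n-1}-\bar r\partial\phi^n+k^n,\label{eq:L2}\\
w^n=v^n-rG\phi^n,\qquad q^n=q^{n-1}+\alpha_p\phi^n,\label{eq:L3}
\end{gather}
for some $F^n\in X_h$ and $k^n\in Y_h$. The first lemma is the counterpart of \cite[Lemma 5.1]{MLR}.

\begin{lemma}\label{lem:div}
For all $\chi\in M_h$,
\begin{align}
(v^n,G\chi)&=s(q^{n-1},\chi)+\ell(\phi^n,\chi)-\langle k^n,\partial\chi\rangle,\label{eq:divv}\\
(w^n,G\chi)&=s(q^{n-1}+\phi^n,\chi)-\langle k^n,\partial\chi\rangle.\label{eq:divw}
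\end{align}
\end{lemma}
\begin{proof}
Pair \eqref{eq:L2} with $\partial\chi$ to get \eqref{eq:divv}. Then subtract $(rG\phi^n,G\chi)$.
\end{proof}

Define the energy and the dissipation by
\begin{align*}
E^n&=\beta\|w^n\|_r^2+\alpha_p^{-1}\big(|q^n|_\ell^2+\beta|q^n|_s^2\big)+\beta(1-\alpha_p)|\phi^n|_s^2,\\
\cD^n&=\beta\|w^n-w^{n-1}\|_r^2+(2\beta-\alpha_p)|\phi^n|_\ell^2+2|q^{n-1}|_s^2\\
&\qquad+\beta\alpha_p|\phi^n|_s^2+\beta(1-\alpha_p)|\phi^n-\phi^{n-1}|_s^2 .
\end{align*}

\begin{lemma}\label{lem:id}
If \eqref{eq:L1}--\eqref{eq:L3} hold at steps $n$ and $n-1$, then
\begin{equation}\label{eq:id}
E^n-E^{n-1}+\cD^n=2(F^n,v^n)+2\langle k^n,\partial q^{n-1}\rangle+2\beta\langle2k^n-k^{n-1},\partial\phi^n\rangle .
\end{equation}
\end{lemma}
\begin{proof}
Test \eqref{eq:L1} with $2v^n$:
\begin{equation}\label{eq:test}
\beta\big(\|v^n\|_r^2-\|w^{n-1}\|_r^2+\|v^n-w^{n-1}\|_r^2\big)+2(v^n,Gq^{n-1})=2(F^n,v^n).
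\end{equation}
Insert $v^n=w^n+rG\phi^n$ and use \eqref{eq:split}. This gives
\begin{align*}
\|v^n\|_r^2&=\|w^n\|_r^2+|\phi^n|_\ell^2-|\phi^n|_s^2+2(w^n,G\phi^n),\\
\|v^n-w^{n-1}\|_r^2&=\|w^n-w^{n-1}\|_r^2+|\phi^n|_\ell^2-|\phi^n|_s^2+2(w^n-w^{n-1},G\phi^n).
\end{align*}
Three products remain. Since $q^n-q^{n-1}=\alpha_p\phi^n$, Lemma~\ref{lem:div} yields
\begin{align*}
2(v^n,Gq^{n-1})&=\alpha_p^{-1}\big(|q^n|_\ell^2-|q^{n-1}|_\ell^2\big)-\alpha_p|\phi^n|_\ell^2+2|q^{n-1}|_s^2-2\langle k^n,\partial q^{n-1}\rangle,\\
2(w^n,G\phi^n)&=\alpha_p^{-1}\big(|q^n|_s^2-|q^{n-1}|_s^2\big)+(2-\alpha_p)|\phi^n|_s^2-2\langle k^n,\partial\phi^n\rangle .
\end{align*}
For the third, subtract \eqref{eq:divw} at step $n-1$ from \eqref{eq:divw} at step $n$. The first argument of $s$ becomes $\phi^n-(1-\alpha_p)\phi^{n-1}$, so
\begin{multline*}
2(w^n-w^{n-1},G\phi^n)=(1-\alpha_p)\big(|\phi^n|_s^2-|\phi^{n-1}|_s^2+|\phi^n-\phi^{n-1}|_s^2\big)\\
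+2\alpha_p|\phi^n|_s^2-2\langle k^n-k^{n-1},\partial\phi^n\rangle .
\end{multline*}
Substituting these five formulas in \eqref{eq:test} gives \eqref{eq:id}.
\end{proof}

\begin{theorem}\label{thm:oseen}
Let $\alpha_p\le2(1-\alpha_u)$. For every mesh of Section~\ref{sec:forms}, every $\nu>0$, every $W\in Y_h^0$ and every initial guess, the Oseen iteration converges to the solution of \eqref{eq:disc}. The energy $E^n$ of the error is nonincreasing for $n\ge1$.
\end{theorem}
\begin{proof}
The errors satisfy \eqref{eq:L1}--\eqref{eq:L3} with $r=r(W)$, $F^n=-A(W)v^n$ and $k^n=0$. All terms of $E^n$ and $\cD^n$ are nonnegative. By \eqref{eq:id} and \eqref{eq:coer},
\[
E^n-E^{n-1}+\cD^n+2\nu\nh{v^n}^2\le0,\qquad n\ge2 .
\]
Hence $v^n\to0$ and $|q^n|_s\to0$. Taking $\chi=\phi^n$ in \eqref{eq:divv} gives $|\phi^n|_\ell\le\|v^n\|_r+|q^{n-1}|_s\to0$. Therefore $w^n\to0$ and $Z^n\to0$. Now \eqref{eq:L1} gives $Gq^n\to0$, and \eqref{eq:split} gives $q^n\to0$.
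\end{proof}

\begin{remark}
On a staggered grid the velocities live on the faces, $R$ is the identity and $S=0$. The proof above then applies to the original algorithm of \cite{PS}, provided the momentum matrix has a positive definite symmetric part.
\end{remark}

\begin{theorem}\label{thm:sharp}
Let $\alpha_p>2(1-\alpha_u)$ and $W=0$. On all sufficiently fine uniform grids, the iteration matrix of the Oseen iteration has a real eigenvalue smaller than $-1$.
\end{theorem}
\begin{proof}
Let $r=r(0)$. For $z\in[-1,0]$ set $H_z=-\nu\Delta_h+\beta(1-z)r^{-1}$. Given $\phi\in M_h$, define
\[
q=\frac{\alpha_p\phi}{1-z},\qquad v=-z\Big(\beta+\frac{\alpha_p}{1-z}\Big)H_z^{-1}G\phi,\qquad w=v-rG\phi .
\]
For $z\ne0$, the sequence $z^{-n}(v,w,q,\phi)$ satisfies \eqref{eq:L1} and \eqref{eq:L3} with $F^n=\nu\Delta_hv^n$. The flux \eqref{eq:L2} with $k^n=0$ lies in $Y_h^0$ exactly when $\Theta_z(\phi,\cdot)=0$, where
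\[
\Theta_z(\phi,\chi)=\ell(\phi,\chi)+\frac{\alpha_pz}{1-z}s(\phi,\chi)+z\Big(\beta+\frac{\alpha_p}{1-z}\Big)(H_z^{-1}G\phi,G\chi).
\]
This form is symmetric and continuous in $z$, and $\Theta_0=\ell$ is positive definite. It suffices to show that $\Theta_{-1}$ takes a negative value. Then $\Theta_z$ is singular for some $z\in(-1,0)$, and $1/z$ is the required eigenvalue.

Fix a nonzero $\zeta\in C_c^\infty(\Omega)$. Let $\phi$ be $I_h\zeta$ minus its mean, and let $y=G\phi$. For small $h$ we have $r=\beta\tau$ near the support of $\zeta$. Moreover $\|\partial\phi\|$ and $\|y\|$ tend to $\|\nabla\zeta\|$, and $\nh y$ is bounded. By the Cauchy--Schwarz inequality,
\[
(H_{-1}^{-1}y,y)\ge\frac{\|y\|^4}{(H_{-1}y,y)}=\frac{\|y\|^4}{\nu\nh y^2+2\tau^{-1}\|y\|^2}=\frac\tau2\big(\|\nabla\zeta\|^2+o(1)\big).
\]
Since $s\ge0$, we obtain
\[
\Theta_{-1}(\phi,\phi)\le\tau\Big(\beta-\frac12\Big(\beta+\frac{\alpha_p}2\Big)+o(1)\Big)\|\nabla\zeta\|^2=\frac\tau4\big(2\beta-\alpha_p+o(1)\big)\|\nabla\zeta\|^2 .
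\]
This is negative for small $h$.
\end{proof}

\section{Convergence for the Navier--Stokes equations}\label{sec:conv}

In this section the grids are uniform and $\alpha_p<2\beta$. The constants $c,C>0$ do not depend on $h$ or $n$. Unless stated otherwise, they may depend on $\Omega$, $\nu$, $f$, $u$, $\alpha_u$ and $\alpha_p$.

\subsection{Approximation}
Orient the normals along the axes. We view $Z\in Y_h$ as a vector field. Its $i$th component equals $Z_\sigma$ on the cube of side $h$ centered at each interior face $\sigma$ normal to the $i$th axis, and vanishes elsewhere. This preserves the $L^2$ norm.

We use two known facts \cite{EGH,DE}. First, $\|v\|_{L^6}\le C\nh v$, and by duality $\nm g\le C\|g\|_{L^{6/5}}$. Second, if $h\to0$ and $\nh{v_h}$ is bounded, then a subsequence of $v_h$ converges in $L^2$ to an element of $H_0^1(\Omega)^d$.

For $Z\in Y_h$ and $g\in X_h$ we have the inverse inequalities
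\begin{equation}\label{eq:inv}
\begin{gathered}
\|Z\|_{L^3}\le Ch^{-1/2}\|Z\|,\qquad\|Z\|_{L^6}\le Ch^{-1}\|Z\|,\qquad h\|g\|\le C\nm g,\\
h\|Z\|_{L^\infty}\le C\min\big(\|Z\|_{L^3},\,h^{1/2}\|Z\|_{L^6}\big).
\end{gathered}
\end{equation}
H\"older's inequality, the Lipschitz bound on $\kappa_\sigma$ and \eqref{eq:diag} give
\begin{align}
\nm{N(Z)v}&\le C\min\big(\|Z\|_{L^3}\|v\|_{L^6},\,\|Z\|_{L^6}\|v\|_{L^3}\big),\label{eq:N}\\
\nm{(J(Z)-J(Z'))v}&\le Ch\|Z-Z'\|_{L^\infty}\nh v,\label{eq:J}\\
\|r(Z)-r(Z')\|_{L^t}&\le Ch^4\|r(Z)^{-1}-r(Z')^{-1}\|_{L^t}\le Ch^3\|Z-Z'\|_{L^t},\label{eq:r}
\end{align}
for $1\le t\le\infty$. Also $\|S_r-S_{r'}\|\le C\|r-r'\|_{L^\infty}$ in the operator norm.

We call a family $(v_h,Z_h)\in X_h\times Y_h^0$, $h\to0$, \emph{bounded} if
\[
\nh{v_h}+h^{-1}\|Z_h-R^*v_h\|\le C .
\]
By \eqref{eq:inv}, $v_h$ and $Z_h$ are then bounded in $L^6$.

\begin{lemma}\label{lem:comp}
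Every bounded family has a subsequence along which $v_h$ and $Z_h$ converge in $L^4$ to the same limit $v\in V$. Along this subsequence the following hold.
\begin{enumerate}
\item[(i)] If $y_h,\psi_h\in X_h$ are bounded in $\nh\cdot$ and converge in $L^2$ to $y,\psi$, then $(N(Z_h)y_h,\psi_h)\to(v\cdot\nabla y,\psi)$.
\item[(ii)] If $\psi\in C_c^\infty(\Omega)^d$ is solenoidal, then $(-\Delta_hv_h,I_h\psi)\to(\nabla v,\nabla\psi)$, and $|(Gq,I_h\psi)|\le C_\psi h^2\|\partial q\|$ for all $q\in M_h$.
\end{enumerate}
\end{lemma}
\begin{proof}
Extract a subsequence with $v_h\to v\in H^1_0(\Omega)^d$ in $L^2$. Since $\|R^*v_h-v_h\|\le Ch\nh{v_h}$, also $Z_h\to v$ in $L^2$. The $L^6$ bounds give convergence in $L^4$. For $\zeta\in C_c^\infty(\Omega)$ we have $0=\langle Z_h,\partial I_h\zeta\rangle\to(v,\nabla\zeta)$, so $v\in V$.

In (i), the products of $Z_h$ and $\{y_h\}$ converge strongly in $L^2$. The quotients $-[\psi_h]/h$ are bounded in $L^2$, so they converge weakly to the derivatives of $\psi$. The limit is $-(v\cdot\nabla\psi,y)=(v\cdot\nabla y,\psi)$.

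In (ii), $\Delta_hI_h\psi\to\Delta\psi$ uniformly. The face averages of $\psi\cdot n_\sigma$ form an element $\psi^\flat\in Y_h^0$, and $R^*I_h\psi-\psi^\flat=O(h^2)$. Finally, $(Gq,I_h\psi)=\langle\partial q,R^*I_h\psi-\psi^\flat\rangle$.
\end{proof}

\begin{lemma}\label{lem:bounded}
Let $(u_h,U_h,p_h)$ solve \eqref{eq:disc} with $W=0$ or $W=U_h$, for right-hand sides that are bounded in $\nm\cdot$. Then $(u_h,U_h)$ is a bounded family and $h\|\partial p_h\|\le C$.
\end{lemma}
\begin{proof}
By \eqref{eq:apriori}, $\nh{u_h}+|p_h|_s\le C$. Lemma~\ref{lem:lift} and $r\le Ch^2$ give $\|U_h-R^*u_h\|\le Ch$. Hence $\|W\|_{L^6}\le C$, and $r(W)\ge ch^2$ by \eqref{eq:inv} and \eqref{eq:r}. By \eqref{eq:N} and \eqref{eq:J}, $\nm{A(W)u_h}\le C$, and therefore $h\|Gp_h\|\le C$. Now use \eqref{eq:split}.
\end{proof}

\subsection{Error equations}
We work under the following hypothesis.
\begin{enumerate}
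\item[(H)] $(b_h,B_h)$ is a bounded family, $b_h\to u$ in $L^2$, and $r=r(0)$ or $r=r(B_h)$.
\end{enumerate}
Since $h\|B_h\|_{L^\infty}\le Ch^{1/2}$, it follows from \eqref{eq:diag} and \eqref{eq:tau} that
\begin{equation}\label{eq:weight}
ch^2\le r\le Ch^2,\qquad\beta\tau/r\to1\quad\text{in }L^2(\Omega).
\end{equation}
Let $\cL(v,Z)=N(B_h)v+N(Z)b_h$. By \eqref{eq:N},
\begin{equation}\label{eq:Lbound}
\nm{\cL(v,Z)}\le C\big(\|v\|_{L^3}+\|Z\|_{L^3}\big).
\end{equation}
The \emph{linearized recursion} consists of \eqref{eq:L2}, \eqref{eq:L3} and
\begin{equation}\label{eq:lin}
\beta r^{-1}(v^n-w^{n-1})-\nu\Delta_hv^n+\cL(v^n,Z^{n-1})+Gq^{n-1}=g^n .
\end{equation}
Each step is uniquely solvable, as in Lemma~\ref{lem:exist}. We measure the data and the solution by
\begin{gather*}
\cF_n=\nm{g^n}+h^{-1}\|k^n\|,\qquad\cI=h^{-1}\big(\|w^0\|+\|Z^0\|\big)+h\|\partial q^0\|,\\
\cN_n^2=\nh{v^n}^2+h^{-2}\big(\|v^n-w^{n-1}\|^2+\|Z^n-R^*v^n\|^2\big)+h^2\big(\|\partial q^{n-1}\|^2+\|\partial\phi^n\|^2\big).
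\end{gather*}
From \eqref{eq:L3}, \eqref{eq:inv} and \eqref{eq:weight} we have $\|Z^0\|_{L^6}\le C\cI$ and
\begin{equation}\label{eq:NZ}
\begin{gathered}
\|Z^n\|_{L^6}\le C\cN_n,\qquad\|Z^n\|_{L^3}\le C\big(\|v^n\|_{L^3}+h^{1/2}\cN_n\big),\\
h^2E^n\le C\big(\|v^n\|^2+h^2\cN_n^2\big)\le C\cN_n^2 .
\end{gathered}
\end{equation}

Now let $(u_h,U_h,p_h)$ be discrete solutions with $u_h\to u$ in $L^2$. By Lemma~\ref{lem:bounded}, (H) holds with $(b_h,B_h)=(u_h,U_h)$ and $r=r(U_h)$. For the SIMPLE iterates, define
\begin{equation}\label{eq:errors}
\begin{gathered}
v^n=v_h^n-u_h,\qquad Z^n=U_h^n-U_h,\qquad q^n=p_h^n-p_h,\qquad\phi^n=\phi_h^n,\\
w^0=u_h^0-u_h,\qquad w^n=v^n-rG\phi^n\quad(n\ge1).
\end{gathered}
\end{equation}
Then $u_h^n-u_h=w^n+l^n$, where $l^0=0$ and $l^n=(r-r_{n-1})G\phi^n$ for $n\ge1$. Subtracting \eqref{eq:disc} from \eqref{eq:S1} and \eqref{eq:S2} shows that these errors satisfy the linearized recursion, with
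\begin{align*}
g^n&=-N(Z^{n-1})v^n-\big(J(U_h^{n-1})-J(U_h)\big)u_h-J(U_h^{n-1})v^n\\
&\qquad-\beta(r_{n-1}^{-1}-r^{-1})(v^n-w^{n-1})+\beta r_{n-1}^{-1}l^{n-1},\\
k^n&=(S_r-S_{r_{n-1}})\partial(p_h+q^{n-1})+(\bar r-\bar r_{n-1})\partial\phi^n .
\end{align*}

\begin{lemma}\label{lem:rem}
Let $n\ge1$, and suppose that $\|Z^j\|_{L^3}\le\theta\le1$ for $0\le j<n$. Then
\[
\cF_n\le C(\theta+h^{1/2})(\cN_n+\cN_{n-1}).
\]
For $n=1$, $\cN_0$ is to be replaced by $\|Z^0\|_{L^6}$.
\end{lemma}
\begin{proof}
By \eqref{eq:inv}, $h\|Z^{n-1}\|_{L^\infty}$ is bounded both by $C\theta$ and by $Ch^{1/2}\cN_{n-1}$. Hence $h\|U_h^{n-1}\|_{L^\infty}\le C(\theta+h^{1/2})$ and $r_{n-1}^{-1}\le Ch^{-2}$. By \eqref{eq:N} and \eqref{eq:J}, the first three terms of $g^n$ are bounded in $\nm\cdot$ by $C\theta\cN_n$, $Ch^{1/2}\cN_{n-1}$ and $C(\theta+h^{1/2})\cN_n$, respectively. We estimate the last two terms in $L^{6/5}$, using \eqref{eq:r} with $t=3$. They are at most
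\[
C\theta h^{-1}\|v^n-w^{n-1}\|\le C\theta\cN_n\qquad\text{and}\qquad C\theta h\|\partial\phi^{n-1}\|\le C\theta\cN_{n-1},
\]
and the last one is absent if $n=1$. Finally, \eqref{eq:r} with $t=\infty$ and Lemma~\ref{lem:bounded} give
\[
h^{-1}\|k^n\|\le Ch\|Z^{n-1}\|_{L^\infty}\big(h\|\partial p_h\|+\cN_n\big)\le Ch^{1/2}\cN_{n-1}+C\theta\cN_n.\qedhere
\]
\end{proof}

\subsection{Intermediate results}
Hypothesis (H) is assumed in the next three lemmas.

\begin{lemma}\label{lem:energy}
Solutions of the linearized recursion satisfy
\begin{equation}\label{eq:first}
E^1+\cN_1^2\le C(\cI^2+\cF_1^2).
\end{equation}
If the recursion holds at steps $n$ and $n-1$, then
\begin{equation}\label{eq:en}
E^n-E^{n-1}+c\cN_n^2\le C\big(\cF_n^2+\cF_{n-1}^2+\nm{\cL(v^n,Z^{n-1})}^2\big).
\end{equation}
Both bounds remain true if $\cL$ is replaced by zero throughout.
\end{lemma}
\begin{proof}
Test \eqref{eq:lin} for $n=1$ with $v^1$. Since $(N(B_h)v^1,v^1)=0$, we get
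\[
h^{-1}\|v^1\|+\nh{v^1}\le C(\cI+\cF_1).
\]
Taking $\chi=\phi^1$ in \eqref{eq:divv} gives the same bound for $h\|\partial\phi^1\|$. With \eqref{eq:L2} and \eqref{eq:L3}, this proves \eqref{eq:first}.

For \eqref{eq:en}, let $\tilde g=g^n-\cL(v^n,Z^{n-1})$. Since $\alpha_p<2\beta$, the dissipation $\cD^n$ controls $h^{-2}\|w^n-w^{n-1}\|^2$, $h^2\|\partial\phi^n\|^2$ and $|q^{n-1}|_s^2$. By \eqref{eq:L3} it also controls $h^{-2}\|v^n-w^{n-1}\|^2$. From \eqref{eq:lin} and \eqref{eq:inv},
\[
h\|Gq^{n-1}\|\le C\big(h^{-1}\|v^n-w^{n-1}\|+\nh{v^n}+\nm{\tilde g}\big).
\]
Combining this with \eqref{eq:split} and \eqref{eq:L2}, we find
\[
\cN_n^2\le C\big(\cD^n+\nu\nh{v^n}^2+\nm{\tilde g}^2+h^{-2}\|k^n\|^2\big).
\]
Lemma~\ref{lem:id} with $F^n=\nu\Delta_hv^n+\tilde g$ gives
\[
E^n-E^{n-1}+\cD^n+2\nu\nh{v^n}^2\le C\big(\nm{\tilde g}+h^{-1}\|k^n\|+h^{-1}\|k^{n-1}\|\big)\cN_n .
\]
Young's inequality concludes the proof.
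\end{proof}

Complex sequences of the form $z^{-n}(v,w,Z,q,\phi)$, with data $z^{-n}(g,k)$, solve the linearized recursion if and only if
\begin{equation}\label{eq:freq}
\begin{gathered}
\beta r^{-1}(v-zw)-\nu\Delta_hv+\cL(v,zZ)+zGq=g,\\
Z=R^*v-zS\partial q-\bar r\partial\phi+k,\qquad w=v-rG\phi,\qquad(1-z)q=\alpha_p\phi .
\end{gathered}
\end{equation}
This is a square system, since $Y_h=Y_h^0\oplus\partial M_h$. We write $E$, $\cN$ and $\cF$ for the values of $E^n$, $\cN_n$ and $\cF_n$ at $n=0$. Note that $\cN$ is a Hilbert norm of $(v,v-zw,Z-R^*v,zq,\phi)$, and that $q=zq+\alpha_p\phi$.

\begin{lemma}\label{lem:res}
Let $\Lambda\subset\mathbb C$ be a closed set that contains no eigenvalue and on which $\re\lambda$ is bounded below. There are $h_0$ and $C$ with the following property. If $h\le h_0$, $\lambda\in\Lambda$, $|\im\lambda|\le\pi/\tau$ and $z=e^{-\lambda\tau}$, then \eqref{eq:freq} has a unique solution, and $\cN\le C\cF$.
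\end{lemma}
\begin{proof}
It suffices to prove the estimate. Apply \eqref{eq:en} at $n=0$ to the real and imaginary parts of the sequence. Since $|z|^2\le1+Ch^2$, we obtain from \eqref{eq:Lbound} and \eqref{eq:NZ}
\[
\cN^2\le C\big(\cF^2+\|v\|_{L^3}^2+\|v\|^2+h\cN^2\big).
\]
As $\|v\|_{L^3}^2\le C\|v\|\,\nh v$, it follows for small $h$ that
\begin{equation}\label{eq:garding}
\cN\le C(\cF+\|v\|).
\end{equation}

Suppose the estimate fails. Then there are $h\to0$, $\lambda_h\in\Lambda$ and solutions with $\cN=1$ and $\cF\to0$. By \eqref{eq:garding}, $\|v\|\ge c$. With $\mu=(1-z)/\tau$, the first equation of \eqref{eq:freq} reads
\begin{equation}\label{eq:mu}
\mu\frac{\beta\tau}{r}v-\nu\Delta_hv+\cL(v,zZ)+zG(q+\beta\phi)=g .
\end{equation}
Test it with $\bar v$. Because $Z\in Y_h^0$,
\[
|(G(q+\beta\phi),\bar v)|\le\|\partial(q+\beta\phi)\|\,\|R^*v-Z\|\le C .
\]
All other terms except the first are bounded as well, so $|\mu|\,\|v\|^2\le C$. Thus $\mu$ is bounded, $z\to1$, and $\lambda_h=\mu+O(\tau)$.

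The family $(v,Z)$ is bounded. Pass to a subsequence such that $\lambda_h\to\lambda\in\Lambda$ and Lemma~\ref{lem:comp} applies, with limit $y\in V$. We have $\|y\|\ge c$. Test \eqref{eq:mu} with $I_h\psi$, where $\psi\in C_c^\infty(\Omega)^d$ is solenoidal. The pressure term is $O(h)$ by Lemma~\ref{lem:comp}(ii). By that lemma and \eqref{eq:weight}, the left-hand side converges to $(T_\lambda y)(\psi)$. The right-hand side tends to zero. So $\lambda$ is an eigenvalue, a contradiction.
\end{proof}

\begin{lemma}\label{lem:gain}
Let $u$ be linearly stable. There are $\gamma,h_0,C>0$ such that, for $h\le h_0$ and $\varrho=e^{\gamma\tau}$, solutions of the linearized recursion satisfy
\[
\varrho^{2m}E^m+\sum_{n=1}^m\varrho^{2n}\cN_n^2\le C\Big(\cI^2+\sum_{n=1}^m\varrho^{2n}\cF_n^2\Big),\qquad m\ge1 .
\]
\end{lemma}
\begin{proof}
Choose $\gamma\le1$ so small that no eigenvalue lies in $\re\lambda\ge-\gamma$. By \eqref{eq:NZ},
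\begin{equation}\label{eq:weighted}
\varrho^{2n}E^n-\varrho^{2n-2}E^{n-1}\le\varrho^{2n-2}\big(E^n-E^{n-1}+C\gamma\cN_n^2\big).
\end{equation}
Mark with a check the solution that has the same initial values, but $\cL=0$ and $g^n=k^n=0$. After decreasing $\gamma$ if necessary, Lemma~\ref{lem:energy} and \eqref{eq:weighted} give $\sum_{n\ge1}\varrho^{2n}\check\cN_n^2\le C\cI^2$.

The difference of the two solutions has zero initial values. It solves the linearized recursion with data $g^n-\cL(\check v^n,\check Z^{n-1})$ and $k^n$. By \eqref{eq:Lbound} and \eqref{eq:NZ}, the weighted sum of squares of these data over $1\le n\le m$ is bounded by the right-hand side of the claim. Set the data to zero for $n>m$, which does not affect the first $m$ steps. The generating function $\sum_{n\ge1}z^n(\cdot)^n$ of the difference converges near $z=0$ and solves \eqref{eq:freq} with polynomial data. It is therefore rational. By Lemma~\ref{lem:res} with $\Lambda=\{\re\lambda\ge-\gamma\}$, it has no pole in $|z|\le\varrho$, and $\cN\le C\cF$ on $|z|=\varrho$. Parseval's identity now bounds $\sum_{n\le m}\varrho^{2n}\cN_n^2$ as claimed.

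For the remaining term, insert \eqref{eq:en} in \eqref{eq:weighted} and use $\nm{\cL(v^n,Z^{n-1})}\le C(\cN_n+\cN_{n-1})$. Sum from $n=2$ to $m$ and apply \eqref{eq:first}.
\end{proof}

We can now prove the main result. The error of the $n$th iterate is measured by
\[
\eta^n=\|u_h^n-u_h\|+\|U_h^n-U_h\|+h^2\|\partial(p_h^n-p_h)\| .
\]

\begin{theorem}\label{thm:main}
Let the grids be uniform, let $\alpha_p<2(1-\alpha_u)$, and let $u\in V$ be a weak solution of \eqref{eq:ns}.
\begin{enumerate}
\item[(a)] If $0$ is not an eigenvalue, there are discrete solutions with $u_h\to u$ in $L^2$ as $h\to0$.
\end{enumerate}
Let $(u_h,U_h,p_h)$ be any family of discrete solutions with $u_h\to u$ in $L^2$.
\begin{enumerate}
\item[(b)] If $u$ is linearly stable, there are $\varepsilon,\gamma,h_0,C>0$ such that, for $h\le h_0$ and $\eta^0\le\varepsilon h^{1/2}$, the SIMPLE iterates satisfy
\[
\eta^n\le Ce^{-\gamma\tau n}\eta^0,\qquad n\ge0,
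\]
where $\tau$ is given by \eqref{eq:tau}.
\item[(c)] If $u$ is linearly unstable, then for all small $h$ the point $(u_h,U_h,p_h)$ is an unstable fixed point of SIMPLE. That is, some neighborhood of it is left by iterates whose initial guesses are arbitrarily close to it.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Let $(b_h,B_h,\xi_h)$ solve \eqref{eq:disc} with $W=0$ and right-hand side $\Pi(f-u\cdot\nabla u)$. Since $u\cdot\nabla u\in L^{3/2}$, Lemma~\ref{lem:bounded} applies. By Lemma~\ref{lem:comp}, every limit of $b_h$ solves the Stokes problem with right-hand side $f-u\cdot\nabla u$, and hence equals $u$. So (H) holds with $r=r(0)$. Moreover,
\[
\delta_h=\nm{\Pi(u\cdot\nabla u)-N(B_h)b_h}\to0 .
\]
To see this, take test functions with $\nh{\psi_h}=1$ that attain the norm. Every subsequence has a further subsequence that converges in $L^3$, and Lemma~\ref{lem:comp}(i) applies to it.

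The triple $(b_h+v,B_h+Z,\xi_h+q)$ is a discrete solution if and only if $(v,Z,q)$ solves \eqref{eq:freq} with $z=1$, $\phi=0$, $w=v$ and
\begin{align*}
g&=\Pi(u\cdot\nabla u)-N(B_h)b_h-N(Z)v-J(B_h+Z)(b_h+v),\\
k&=\big(S_{r(0)}-S_{r(B_h+Z)}\big)\partial(\xi_h+q).
\end{align*}
For $\cN\le1$, the bounds \eqref{eq:inv}--\eqref{eq:r} give $\cF\le\delta_h+C(\cN^2+h^{1/2})$. Consider the continuous map that sends $(v,Z,q)$ to the solution of \eqref{eq:freq} with these data. By Lemma~\ref{lem:res} with $\Lambda=\{0\}$, it preserves a ball $\cN\le C(\delta_h+h^{1/2})$ for small $h$. Brouwer's theorem gives the discrete solution.

(b) We use the errors \eqref{eq:errors}, for which $\cI=\eta^0/h$. Fix $\theta\le1$ and $h_0$ so small that the data term in Lemma~\ref{lem:gain}, once bounded by Lemma~\ref{lem:rem}, can be absorbed in the left-hand side up to $C\cI^2$. We show by induction that $\|Z^n\|_{L^3}\le\theta$ for all $n$. For $n=0$ this follows from \eqref{eq:inv} if $\varepsilon$ is small. Assume it for all $n<m$. The two lemmas then give
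\[
E^m+\cN_m^2\le C\varrho^{-2m}\cI^2 .
\]
The quantities $\|l^m\|$, $\|v^m-w^m\|$ and $\|Z^m-R^*v^m\|$ are at most $Ch\cN_m$. Therefore
\[
\eta^m\le Ch\big((E^m)^{1/2}+\cN_m\big)\le C\varrho^{-m}\eta^0,
\]
with $C$ independent of $m$. Finally, $\|Z^m\|_{L^3}\le Ch^{-1/2}\eta^m\le C\varepsilon\le\theta$ if $\varepsilon$ is small.

(c) Let $\lambda_0$ be an eigenvalue with $\re\lambda_0>0$. Choose $\gamma\in(0,\re\lambda_0)$ such that no eigenvalue lies on the line $\re\lambda=\gamma$. Choose a closed disc $\mathcal B\subset\{\re\lambda>\gamma\}$, centered at $\lambda_0$, with no eigenvalue on its boundary.

We claim that for all small $h$, system \eqref{eq:freq} is singular at some $z_h=e^{-\lambda_h\tau}$ with $\lambda_h\in\mathcal B$. Suppose not, along a sequence $h\to0$. For $g_0\in L^2(\Omega)^d$, the solution with $g=\Pi g_0$ and $k=0$ is then analytic in $\lambda\in\mathcal B$. By Lemma~\ref{lem:res} on $\partial\mathcal B$ and the maximum principle, $\cN\le C\|g_0\|$ at $\lambda_0$. Passing to the limit in \eqref{eq:mu} as before, we find $y\in V$ with $T_{\lambda_0}y=g_0$. So the closed range of $T_{\lambda_0}$ contains $L^2(\Omega)^d$, which is dense in $V'$. This is impossible, because $T_{\lambda_0}$ has index zero and is not injective. The claim is proved.

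Take the real part of $z_h^{-n}$ times a suitable null vector. This gives a real solution of the homogeneous linearized recursion on $\mathbb Z$, with $(w^0,Z^0,q^0)\ne0$. Since $|z_h|<e^{-\gamma\tau}$, it decays faster than $e^{\gamma\tau n}$ as $n\to-\infty$.

Suppose that the fixed point is stable, and let $\theta\in(0,1]$. Scale the solution just constructed, and start SIMPLE with initial error $(w^0,Z^0,q^0)$. If the scaling factor is small enough, the errors stay bounded and $\|Z^n\|_{L^3}\le\theta$ for all $n\ge0$. Join the linear solution for $n\le0$ to the errors \eqref{eq:errors} for $n\ge1$. The joined sequence solves the linearized recursion on $\mathbb Z$. Its data vanish for $n\le0$ and obey Lemma~\ref{lem:rem} for $n\ge1$. Its two-sided generating function converges absolutely on $|z|=e^{-\gamma\tau}$. Lemma~\ref{lem:res} on the line $\re\lambda=\gamma$ and Parseval's identity give
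\[
\sum_{n\in\mathbb Z}e^{-2\gamma\tau n}\cN_n^2\le C\sum_{n\ge1}e^{-2\gamma\tau n}\cF_n^2\le C(\theta+h^{1/2})^2\sum_{n\in\mathbb Z}e^{-2\gamma\tau n}\cN_n^2 .
\]
For small $\theta$ and $h$, all $\cN_n$ vanish. The sequence is then zero, a contradiction.
\end{proof}

For the central scheme the weight does not change between iterations, and the energy identity gives a global result.

\begin{theorem}\label{thm:global}
Let $\kappa_\sigma=0$ and $\alpha_p<2(1-\alpha_u)$. There is $\varepsilon_0>0$, depending only on $\Omega$, $\alpha_u$ and $\alpha_p$, with the following property. If $\|f\|\le\varepsilon_0\nu^2$, then on every uniform grid the discrete solution is unique, and SIMPLE converges to it from every initial guess.
\end{theorem}
\begin{proof}
In this proof the constants do not depend on $\nu$ or $f$. Let $(u_h,U_h,p_h)$ be a discrete solution. By \eqref{eq:apriori}, $\nh{u_h}\le C\|f\|/\nu$. We have $r=r(0)\le Ch^2/\nu$ at every step, and the errors satisfy \eqref{eq:L1}--\eqref{eq:L3} with
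\[
k^n=0,\qquad F^n=-A(U_h^{n-1})v^n-N(Z^{n-1})u_h .
\]
Set $Q^n=\cD^n+2\nu\nh{v^n}^2$. By \eqref{eq:L2}, Lemma~\ref{lem:lift} and \eqref{eq:inv}, $\nu\|Z^n\|_{L^6}^2\le CQ^n$. Then \eqref{eq:id}, \eqref{eq:coer} and \eqref{eq:N} give, for $n\ge3$,
\[
E^n-E^{n-1}+Q^n\le C\nu^{-2}\|f\|\,(Q^{n-1}Q^n)^{1/2}.
\]
If $C\varepsilon_0<1$, then $\sum_nQ^n<\infty$. All errors tend to zero, as in the proof of Theorem~\ref{thm:oseen}. Starting the iteration from another discrete solution proves uniqueness.
\end{proof}

\section{Conclusion}

We have determined the relaxation factors for which SIMPLE converges on all the meshes considered and at all viscosities for the Oseen equations, namely $\alpha_p\le2(1-\alpha_u)$. Strictly inside this range and on fine uniform grids, the local behavior of the nonlinear algorithm is decided by the linear stability of the steady flow. Near a stable flow, $O(h^{-2})$ iterations reduce the error by a fixed factor. The analysis assumes orthogonal meshes, no-slip walls and exact inner solves. In Theorem~\ref{thm:main}, the required mesh size depends on the Reynolds number, the guaranteed basin of attraction shrinks like $h^{1/2}$, and marginally stable flows are not covered. A nonlinear theory on nonuniform grids and the effect of inexact inner solves remain to be studied.

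\begin{thebibliography}{99}
\bibitem{BRR} F. Brezzi, J. Rappaz, and P.-A. Raviart, \emph{Finite dimensional approximation of nonlinear problems. I}, Numer. Math. 36 (1980), 1--25.
\bibitem{CHS} P. Chen, J. Huang, and H. Sheng, \emph{Some Uzawa methods for steady incompressible Navier--Stokes equations discretized by mixed element methods}, J. Comput. Appl. Math. 273 (2015), 313--325.
\bibitem{DE} D. A. Di Pietro and A. Ern, \emph{Discrete functional analysis tools for discontinuous Galerkin methods with application to the incompressible Navier--Stokes equations}, Math. Comp. 79 (2010), 1303--1330.
\bibitem{Elm} H. Elman, V. E. Howle, J. Shadid, R. Shuttleworth, and R. Tuminaro, \emph{A taxonomy and comparison of parallel block multi-level preconditioners for the incompressible Navier--Stokes equations}, J. Comput. Phys. 227 (2008), 1790--1808.
\bibitem{EGH} R. Eymard, T. Gallou\"et, and R. Herbin, \emph{Finite volume methods}, Handbook of Numerical Analysis VII, North-Holland, 2000, 713--1020.
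\bibitem{EHL} R. Eymard, R. Herbin, and J.-C. Latch\'e, \emph{Convergence analysis of a colocated finite volume scheme for the incompressible Navier--Stokes equations on general 2D or 3D meshes}, SIAM J. Numer. Anal. 45 (2007), 1--36.
\bibitem{FP} J. H. Ferziger and M. Peri\'c, \emph{Computational Methods for Fluid Dynamics}, 3rd ed., Springer, 2002.
\bibitem{GM} D. Gabay and B. Mercier, \emph{A dual algorithm for the solution of nonlinear variational problems via finite element approximation}, Comput. Math. Appl. 2 (1976), 17--40.
\bibitem{GMS} J.-L. Guermond, P. Minev, and J. Shen, \emph{An overview of projection methods for incompressible flows}, Comput. Methods Appl. Mech. Engrg. 195 (2006), 6011--6045.
\bibitem{HR} J. G. Heywood and R. Rannacher, \emph{Finite element approximation of the nonstationary Navier--Stokes problem. II}, SIAM J. Numer. Anal. 23 (1986), 750--777.
\bibitem{HS} F. Huang and J. Shen, \emph{Stability and error analysis of a new class of higher-order consistent splitting schemes for the Navier--Stokes equations}, arXiv:2507.01296.
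\bibitem{LV} C. Li and C. Vuik, \emph{Eigenvalue analysis of the SIMPLE preconditioning for incompressible flow}, Numer. Linear Algebra Appl. 11 (2004), 511--523.
\bibitem{MLR} R. Masri, C. Liu, and B. Riviere, \emph{A discontinuous Galerkin pressure correction scheme for the incompressible Navier--Stokes equations: Stability and convergence}, arXiv:2109.10999.
\bibitem{MLR2} R. Masri, C. Liu, and B. Riviere, \emph{Improved a priori error estimates for a discontinuous Galerkin pressure correction scheme for the Navier--Stokes equations}, arXiv:2112.03903.
\bibitem{NA} M.-J. Ni and M. A. Abdou, \emph{A bridge between projection methods and SIMPLE type methods for incompressible Navier--Stokes equations}, Internat. J. Numer. Methods Engrg. 72 (2007), 1490--1512.
\bibitem{Pat} S. V. Patankar, \emph{Numerical Heat Transfer and Fluid Flow}, Hemisphere, 1980.
\bibitem{PS} S. V. Patankar and D. B. Spalding, \emph{A calculation procedure for heat, mass and momentum transfer in three-dimensional parabolic flows}, Int. J. Heat Mass Transfer 15 (1972), 1787--1806.
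\bibitem{RS} G. D. Raithby and G. E. Schneider, \emph{Numerical solution of problems in incompressible fluid flow: treatment of the velocity-pressure coupling}, Numer. Heat Transfer 2 (1979), 417--440.
\bibitem{RC} C. M. Rhie and W. L. Chow, \emph{Numerical study of the turbulent flow past an airfoil with trailing edge separation}, AIAA J. 21 (1983), 1525--1532.
\bibitem{San} D. Santos, J. A. Hopman, C. D. P\'erez-Segarra, and F. X. Trias, \emph{On a symmetry-preserving unconditionally stable projection method on collocated unstructured grids for incompressible flows}, J. Comput. Phys. (2025).
\bibitem{SS} G. J. Shaw and S. Sivaloganathan, \emph{On the smoothing properties of the SIMPLE pressure-correction algorithm}, Internat. J. Numer. Methods Fluids 8 (1988), 441--461.
\bibitem{Tem} R. Temam, \emph{Navier--Stokes Equations: Theory and Numerical Analysis}, 3rd ed., North-Holland, 1984.
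\bibitem{Wit} G. Wittum, \emph{Multi-grid methods for Stokes and Navier--Stokes equations}, Numer. Math. 54 (1989), 543--563.
\end{thebibliography}

\end{document}
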